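\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Cost}{\operatorname{Cost}}
\newcommand{\1}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\Ec}{\mathcal E}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{The complexity of reflected BSDEs\\ and of optimal stopping with $f$-expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much computation is needed to solve a reflected backward stochastic differential equation (BSDE) with a Lipschitz driver and path-dependent, possibly irregular, data. The first half of the paper shows that reflection at one or two barriers preserves a polynomial Monte Carlo rate. The second half treats optimal stopping under an $f$-expectation, with bounded Borel data observed at $N$ dates. We prove that the logarithm of the least cost of a randomized algorithm with error $\eps$ is of exact order
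\[
\log(1/\eps)+\frac{\log N\,\log(1/\eps)}{\log\log(1/\eps)} .
\]
The problem can therefore be solved in quasi-polynomial time, and cannot be solved in polynomial time. The superpolynomial lower bound already holds without an obstacle, for a one-dimensional Brownian motion and the driver $f(z)=|z|$. For Lipschitz functionals of the path and continuous reflection, the exact order is $\log^2(1/\eps)/\log\log(1/\eps)$.
\end{abstract}

\noindent\emph{MSC:} Primary 60G40, 60H30, 65C05; secondary 68Q17, 91A15.

\noindent\emph{Keywords:} reflected backward stochastic differential equation, optimal stopping, $f$-expectation, Dynkin game, Monte Carlo method, information-based complexity.

\section{Introduction}

A backward stochastic differential equation (BSDE) with a Lipschitz driver $f$ has a unique solution, by the theorem of Pardoux and Peng \cite{PP}. It defines a nonlinear operator $\Ec^f$, the $f$-expectation, which is used for pricing and for measuring risk (cf.\ \cite{EPQ}). The basic nonlinear example is $f(z)=|z|$, the model of drift ambiguity of Chen and Epstein \cite{CE}. El Karoui et al.\ \cite{EKPPQ} added a continuous obstacle, and Cvitani\'c and Karatzas \cite{CK} added a second one. Grigorova, Imkeller, Offen, Ouknine and Quenez \cite{GIOOQ} allowed obstacles $\xi$ which are not right-continuous, and proved that the reflected equation gives the value
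\begin{equation}\label{value}
Y_0=\sup_\tau\Ec^f_{0,\tau}(\xi_\tau).
\end{equation}
The remaining regularity assumptions on $\xi$ were removed in \cite{GIOQ}.

The value \eqref{value} is thus characterized without any Markov or smoothness assumption. We ask what it costs to compute it in this generality. Time discretization (cf.\ \cite{BC}) replaces the equation by $N$ nested conditional expectations, and the difficulty lies in evaluating them. Multilevel nested simulation attains error $\eps$ at a cost close to $\eps^{-2}$ for fixed $N$, with a constant which is exponential in $N$ (cf.\ \cite{ZWBG}, \cite{SW}). For $f=0$ and bounded rewards, Chen and Goldberg \cite{CG} obtain the bound $\exp(O(\eps^{-2}))N^{O(1/\eps)}$. Multilevel Picard methods have polynomial cost for Markovian equations without reflection, including some whose driver depends on $z$ (cf.\ \cite{HJKNW}, \cite{HJKN}, \cite{HJK}). For problem \eqref{value} we know of no published bound which is subexponential in both $N$ and $1/\eps$, and of no superpolynomial lower bound.

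The first half of the paper deals with the reflection alone. We show that if the terminal payoff of a Dynkin game can be estimated at a given polynomial rate, then so can its value (Theorem \ref{transfer}). No loss in the exponent occurs, so the result can be iterated.

The second half contains the main result, Theorem \ref{main}. For bounded Borel data depending on a Brownian motion of fixed dimension through $N$ dates, the least cost of computing \eqref{value} with error $\eps$ satisfies
\begin{equation}\label{intro}
\log\Cost\ \asymp\ \log(1/\eps)+\frac{\log N\,\log(1/\eps)}{\log\log(1/\eps)},
\end{equation}
uniformly in $N\ge1$ and small $\eps$. The same holds for two barriers when $N\le1/\eps$. The lower bound applies to all adaptive randomized algorithms which learn the data by evaluating them, and it uses no complexity-theoretic hypothesis. The superpolynomial term is caused only by the dependence of the driver on $z$. It is present for $f(z)=|z|$ with no obstacle, and it is absent, even with two obstacles, when $f$ does not depend on $z$. The constant in our upper bound is very large, and we do not propose the algorithm for practical use.

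Several ingredients come from earlier work. Combining estimators of different accuracies is the multilevel method of Heinrich \cite{He} and Giles \cite{Gi}, and its recursive use follows \cite{HJKNW}. The Gaussian weights and singular time densities of Section \ref{upper} are as in \cite{HJK}. The factorial speed of Picard iteration is studied in \cite{HKN}. Subtracting an approximate value process is familiar from duality (cf.\ \cite{Ro}, \cite{HK}, \cite{CG}), and stopping at randomly offered dates from \cite{DW}. Our lower bound combines the moment-matching priors of \cite{LNS} and \cite{CL} with recursive composition, a standard device in query complexity (cf.\ \cite{BB}).

Section \ref{prelim} fixes the model of computation and the notation for games. Section \ref{reflection} proves the result on reflection. Section \ref{stopping} formulates the stopping problem and proves \eqref{intro}. Section \ref{additional} treats continuous reflection with Lipschitz data, and drivers which do not depend on $z$. Section \ref{further} lists open questions. Three routine lemmas are proved in the Appendix.

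\section{Preliminaries}\label{prelim}

Our conventions are as follows.
\begin{itemize}
\item $[y]_l^u:=\max(l,\min(y,u))$ for $l\le u$, and $[y]:=[y]_{-1}^1$.
\item $\|\cdot\|$ is the supremum norm and $\|\cdot\|_2$ is the $L^2$-norm of a random variable.
\item $k_\eps:=\log(1/\eps)/\log\log(1/\eps)$.
\item $c$ and $C$ are positive constants whose values may change. They are absolute in Section \ref{reflection}. Later they may depend on the Lipschitz constant of the driver.
\end{itemize}

\begin{definition}[Algorithms]
An algorithm computes with real numbers. It pays one unit for each arithmetic operation, comparison, elementary function, uniform or Gaussian draw, and call to the data of the problem. Bounds on the \emph{cost} hold for all inputs and all outcomes of the draws, unless we speak of expected cost. Different calls to an algorithm use independent draws.

An algorithm \emph{estimates $\varphi$ within $e$} if its output satisfies $\|\hat\varphi(x)-\varphi(x)\|_2\le e$ for every input $x$. Given an exponent $\alpha$, the function $\varphi$ is of \emph{type} $(A,\Gamma)$, where $\Gamma\ge1$, if $\|\varphi\|\le A$ and if, for each $e\in(0,1]$, it can be estimated within $Ae$ at cost at most $\Gamma e^{-\alpha}$.
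\end{definition}

Fix a measurable space $S$ and a measurable set $B\subset S$ of terminal states. Storing or passing a state costs one unit. A sub-Markov kernel $P$ on $S$ defines a chain $(x_t)_{t\ge0}$. When the chain dies it goes to a cemetery point, at which all functions vanish. The \emph{lifetime} of $P$ is $\|\sum_{t\ge0}P^t1\|$.

\begin{definition}[Games]
A \emph{game} $\G=(P,h,l,u)$ consists of a sub-Markov kernel with finite lifetime and $P(x,\cdot)=0$ for $x\in B$, a bounded measurable reward $h$, and measurable barriers $-1\le l\le u\le1$. Its \emph{value} is the bounded solution of
\[
v=[h+Pv]_l^u .
\]
We set $D\varphi:=\varphi-h-P\varphi$ and call $a:=Dv$ the \emph{push}.
\end{definition}

This is a doubly reflected BSDE in discrete time. Its Skorokhod conditions read $v=l$ on $\{a>0\}$ and $v=u$ on $\{a<0\}$.

\begin{remark}
If the lifetime is $n$, then $\|P^t1\|\le n/(t+1)$. Hence a map $T$ on bounded functions with $|T\varphi-T\psi|\le P|\varphi-\psi|$ has a unique fixed point. This covers all the fixed point equations of Section \ref{reflection}. In the same way, for bounded $\varphi$ and any function $0\le p\le1$,
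\begin{equation}\label{mp}
\varphi=p\psi+(1-p)P\varphi\quad\Longrightarrow\quad\|\varphi\|\le\|\psi\|.
\end{equation}
\end{remark}

\begin{definition}[Excess]
The \emph{excess} of a bounded function $q$ in the game $\G$ is
\[
\ex(q):=\sup_{x,\tau}E_x\sum_{t<\tau}(q-|a|)(x_t),
\]
where $\tau$ ranges over the stopping times of the chain, possibly infinite.
\end{definition}

The excess is nondecreasing and convex, and $\ex(0)=0$. Thus $\ex(\lambda q)\le\lambda\ex(q)$ for $0\le\lambda\le1$. Optional sampling gives
\begin{equation}\label{pot}
\ex(|a|+P\psi-\psi)\le\|\psi\|\qquad\text{for bounded }\psi\ge0 .
\end{equation}

\section{Reflection preserves a polynomial Monte Carlo rate}\label{reflection}

The argument has three stages. We first show that the players lose little if they may stop only at a sparse random set of dates (Lemma \ref{thin}). We then use a rough estimate of the value to pass to a game with a smaller range and a short lifetime (Lemmas \ref{improve} and \ref{compress}). Finally we repeat this reduction until the game has bounded size. We begin with an a priori estimate.

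\begin{lemma}[A priori estimate]\label{stab}
Let $\theta\ge0$ and $\tilde v=h+P\tilde v+e+\tilde a$, all functions being bounded. Suppose that $l-\theta\le\tilde v\le u+\theta$, that $\tilde v\le l$ on $\{\tilde a>0\}$, and that $\tilde v\ge u$ on $\{\tilde a<0\}$. Then $\|\tilde v-v\|\le\theta+\ex(|e|)$.
\end{lemma}

\begin{proof}
Let $\varphi=v-\tilde v$. On $\{\varphi>\theta\}$ we have $v>l$ and $\tilde v<u$, hence $a\le0\le\tilde a$. So $\varphi\le P\varphi+|e|-|a|$ on this set. Stopping the chain when it leaves the set gives $\varphi\le\theta+\ex(|e|)$. The other inequality is symmetric.
\end{proof}

Let $0<\eta\le1/100$ and $J:=\lceil4\eta^{-2}\rceil$. Set $\sigma:=\min(1,|h|)$ off $B$, $\sigma:=1$ on $B$, and $Q:=(1-\sigma)P$. For a level $z$ with $l(x)>z$, let $e_z(x)$ be the probability that the $Q$-chain started at $x$ dies or enters $\{u\le z-\eta\}$ before it returns to $\{l>z\}$. If $l(x)\le z$, set $e_z(x):=0$. Put
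\[
b^+:=\frac14\int_{-2}^2e_z\,dz,
\]
and let $b^-$ be the same function for the game $(P,-h,-u,-l)$. The \emph{mark function} of $\G$ with parameter $\eta$ is
\[
p:=1-(1-\sigma)(1-b^+)^J(1-b^-)^J .
\]
Since $(1-b)^{-J}\ge1+Jb$, it satisfies
\begin{equation}\label{pprop}
\max(\sigma,b^+,b^-)\le p\le\sigma+J(b^++b^-),\qquad Jb^\pm(1-p)\le p .
\end{equation}
Each date $t$ is \emph{marked} independently with probability $p(x_t)$. The game in which stopping is allowed only at marked dates leads to the equation
\begin{equation}\label{pen}
\tilde v=p\,[h+P\tilde v]_l^u+(1-p)(h+P\tilde v).
\end{equation}

\begin{lemma}[Thinning]\label{thin}
The solution of \eqref{pen} satisfies $\|\tilde v-v\|\le6\eta$. Moreover, for all $x$ and all stopping times $\tau$,
\begin{equation}\label{count}
E_x\sum_{t<\tau}p(x_t)\le\eta^{-4}\Big(1+E_x\sum_{t<\tau}(|a|+|h|)(x_t)\Big).
\end{equation}
\end{lemma}

\begin{proof}
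\emph{Step 1.} Fix $x$. Put $z_0=l(x)$, $A=\{l>z_0-\eta\}$ and $F=\{u\le z_0-2\eta\}$. Run the $Q$-chain until the first time $\rho$ at which it makes a marked visit to $A$, enters $F$, or dies. Call the last two outcomes a failure, and let $\pi$ be the probability of failure as a function of the starting point. We claim that $\pi(x)\le\eta$.

Let $z\in(z_0-\eta,z_0)$. In case of failure, the last visit to $\{l>z\}$ before $\rho$ is followed by death, or by a visit to $\{u\le z-\eta\}$, before any return. By the Markov property, $\pi(x)\le E^Q_x\sum_{t<\rho}e_z(x_t)$. Visits to $A$ before $\rho$ are unmarked, and at most one visit up to $\rho$ is marked. Integrating in $z$ and using \eqref{pprop}, we get
\[
\eta\,\pi(x)\le4E_x^Q\sum_{t\le\rho}\big(\1_A(1-p)b^+\big)(x_t)\le\frac4JE_x^Q\sum_{t\le\rho}(\1_Ap)(x_t)\le\frac4J\le\eta^2 .
\]

\step{Step 2.} Let $\theta=\|(l-\tilde v)^+\|$, $y=h+P\tilde v$ and $z_1=z_0-2\eta$. The function $\varphi=(z_1-\tilde v)^+$ is at most $2+\theta$. We claim that
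\begin{equation}\label{sub}
\varphi\le(1-p\1_A)\big(Q\varphi+(3+\theta)(1-Q1)\big)\qquad\text{off }F .
\end{equation}
Off $F$ we have $(z_1-[y]_l^u)^+\le\1_{A^c}(z_1-y)^+$. By convexity, $\varphi\le(1-p\1_A)(z_1-y)^+$. Where $\sigma<1$ we have $|h|=\sigma\le1-Q1$, so that
\[
(z_1-y)^+\le|h|+P\varphi+1-P1\le Q\varphi+(3+\theta)(1-Q1).
\]
Where $\sigma=1$ we have $p=1$ and $Q=0$, and \eqref{sub} holds because $\varphi$ then vanishes on $A$. This proves \eqref{sub}.

The function $(3+\theta)\pi$ satisfies \eqref{sub} with equality, and it dominates $\varphi$ on $F$. Hence $\varphi\le(3+\theta)\pi$, and Step 1 gives $l(x)-\tilde v(x)\le2\eta+(3+\theta)\eta$. Taking the supremum over $x$, we obtain $\theta\le6\eta$. Symmetrically, $\tilde v\le u+6\eta$. Lemma \ref{stab}, with $e=0$ and $\tilde a=p([y]_l^u-y)$, proves the first assertion.

\step{Step 3.} Run the $P$-chain and \emph{cut} each date $t$ independently with probability $\sigma(x_t)$. A visit $t$ to $\{l>z\}$ is called a \emph{$z$-exit} in two cases: if it is the last visit, or if, $t'$ being the next visit, some date in $[t,t')$ is cut or is a visit to $\{u\le z-\eta\}$. Given $x_0,\dots,x_t$, the date $t$ is a $z$-exit with probability $e_z(x_t)$.

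Since $l\le v\le u$, between two consecutive $z$-exits there is a cut or an upcrossing of $[z-\eta,z]$ by $v(x_t)$. Let $I=E_x\sum_{t<\tau}(|a|+|h|)(x_t)$. The expected number of cuts before $\tau$ is at most $1+I$. Since $|v|\le1$ and $|Pv-v|\le|a|+|h|$, Doob's upcrossing argument bounds the expected number of upcrossings by $(2+I)/\eta$. Therefore
\[
E_x\sum_{t<\tau}e_z(x_t)\le2+I+\frac{2+I}\eta\le\frac{3(1+I)}\eta .
\]
The same bound holds for $b^+$ and $b^-$. Now \eqref{count} follows from \eqref{pprop}, because $1+6J/\eta\le\eta^{-4}$.
\end{proof}

We next describe the control variates which may be subtracted from the value.

\begin{definition}
A function $U$ is an \emph{$r$-control} for $\G$ if $\|v-U\|\le r$ and $\ex(|DU|/2)\le r$. The corresponding \emph{residual game} is
\[
\big(P,\ -DU/r,\ [(l-U)/r],\ [(u-U)/r]\big).
\]
\end{definition}

Substitution shows that the residual game has value $(v-U)/r$ and push $a/r$. Let $p$ be its mark function. By \eqref{count} and the bound on $\ex(|DU|/2)$,
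\[
E_x\sum_{t<\tau}p(x_t)\le3\eta^{-4}\Big(1+r^{-1}E_x\sum_{t<\tau}|a|(x_t)\Big).
\]
That is, $\ex(\eta^4rp/3)\le r$, the excess being taken in $\G$. Consequently
\begin{equation}\label{exp}
\ex(sp)\le3s\eta^{-4}\qquad\text{for }0\le s\le\eta^4r/3 .
\end{equation}

\begin{lemma}[Improving a control]\label{improve}
Let $U$ be an $r$-control and let $p$ be the mark function of the residual game with parameter $\eta$. If $\|w-v\|\le\delta:=\eta^5r$, then the solution of
\[
U'=pw+(1-p)(h+PU')
\]
is a $13\eta r$-control.
\end{lemma}

\begin{proof}
Let $\bar v=pv+(1-p)(h+P\bar v)$. By \eqref{mp}, $\|U'-\bar v\|\le\delta$. Write $(P,h_*,l_*,u_*)$ for the residual game, $v_*$ for its value, and $\tilde v_*$ for the solution of its equation \eqref{pen}. The function $\bar v_*=(\bar v-U)/r$ solves
\[
\bar v_*=pv_*+(1-p)(h_*+P\bar v_*).
\]
By Lemma \ref{thin}, both $\tilde v_*$ and $[h_*+P\tilde v_*]_{l_*}^{u_*}$ are within $6\eta$ of $v_*$. Hence \eqref{mp} gives $\|\bar v_*-\tilde v_*\|\le6\eta$. So $\psi:=v-\bar v$ satisfies $\|\psi\|\le12\eta r$, and $\|v-U'\|\le13\eta r$.

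Next, $\psi=(1-p)(a+P\psi)$ and $DU'=p(w-h-PU')$. Therefore
\[
|DU'|\le p|a+P\psi|+2\delta p=|a+P\psi|-|\psi|+2\delta p\le\big(|a|+P|\psi|-|\psi|\big)+2\delta p .
\]
Convexity, \eqref{pot} and \eqref{exp} yield $\ex(|DU'|/2)\le6\eta r+3\delta\eta^{-4}=9\eta r$.
\end{proof}

Now let $(P,h,l,u)$ denote the residual game of some control, and let $p$ be its mark function. Put $P^\dagger:=(1-\eta^5p)P$, and let $p^\dagger$ be the mark function of $(P^\dagger,h,l,u)$ with the same parameter $\eta$. Mark the $P^\dagger$-chain with $p^\dagger$. Let $\rho$ be its first marked date $t\ge1$, or its time of death if there is none. Define
\[
P'\varphi(x):=E^\dagger_x\varphi(x_\rho),\qquad h'(x):=E^\dagger_x\sum_{t<\rho}h(x_t).
\]
We call $(P',[h']_{-2}^2,l,u)$ the \emph{compressed game}.

\begin{lemma}[Compression]\label{compress}
The compressed game has lifetime at most $\eta^{-8}$. Its value is within $9\eta$ of the value of the residual game.
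\end{lemma}

\begin{proof}
By \eqref{exp}, the excess of $\eta^5p$ in the residual game is at most $3\eta$. Let $v^\dagger$ be the value of $(P^\dagger,h,l,u)$. Lemma \ref{stab}, with $e=-\eta^5pPv^\dagger$, shows that $v^\dagger$ is within $3\eta$ of the residual value.

Let $\tilde v$ solve \eqref{pen} for $P^\dagger$ and $p^\dagger$, and put $v'=[h+P^\dagger\tilde v]_l^u$. Then $\|v'-v^\dagger\|\le6\eta$ by Lemma \ref{thin}. Iterating $\tilde v=p^\dagger v'+(1-p^\dagger)(h+P^\dagger\tilde v)$ gives $h+P^\dagger\tilde v=h'+P'v'$. So $v'=[h'+P'v']_l^u$. Truncating $h'$ at $\pm2$ does not affect this identity, since $P'v'$, $l$ and $u$ lie in $[-1,1]$. This proves the second assertion.

Since $\eta^5p\le1-P^\dagger1$, we have $E^\dagger_x\sum_tp(x_t)\le\eta^{-5}$. Obtain the $P^\dagger$-chain by killing the $P$-chain with independent coins, and use the same cuts for both chains. Apart from its last visit to $\{l>z\}$, each $z$-exit of the killed chain is a $z$-exit of the $P$-chain. Hence
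\[
E^\dagger_x\sum_te_z^\dagger(x_t)\le1+E^\dagger_x\sum_te_z(x_t).
\]
We average over $z$, argue in the same way for $b^-$, and use \eqref{pprop}. This gives
\[
E_x^\dagger\sum_tp^\dagger(x_t)\le\eta^{-5}+2J(1+\eta^{-5})\le21\eta^{-7}.
\]
So the lifetime of $P'$ is at most $1+21\eta^{-7}\le\eta^{-8}$.
\end{proof}

We can now prove the result announced in the title of this section. Consider a kernel $P$ which is Markov off $B$ and whose chain reaches $B$ within $N\ge1$ steps from every state. Let $|g|\le1$ and $-1\le l\le u\le1$, and define $V$ by
\begin{equation}\label{dynkin}
V=g\ \text{ on }B,\qquad V=[PV]_l^u\ \text{ off }B .
\end{equation}
Drawing from $P(x,\cdot)$ and evaluating $l$, $u$ or $\1_B$ cost one unit. The payoff $g$ is available only through an estimator.

\begin{theorem}[Preservation of the rate]\label{transfer}
There are absolute constants $\alpha\ge4$ and $C$ with the following property. If $g$ is of type $(1,\Gamma)$, then $V$ is of type $(1,C(\Gamma+N))$.
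\end{theorem}

\begin{proof}
We construct an estimator $\hat V_e$ of $V$ within $e$, by induction on $\lceil\log_2(1/e)\rceil$. Let $T(e)$ be its cost. For $e=1$ we return $0$. Let $e<1$, and set
\[
\eps=e/30,\qquad L_*=10^{150},\qquad L_0=1/\eps,\qquad L_{i+1}=\sqrt{L_i}.
\]
Let $m$ be the first index with $L_m<L_*$. Then $L_m\ge30$.

A \emph{representation of level $L$} consists of the following:
\begin{itemize}
\item a game with lifetime at most $L^{17}$ and $\|h\|\le2$, whose value we denote by $v$;
\item a bounded function $O$;
\item a \emph{sampler} which, given $x$, returns a draw from the kernel of the game, unbiased estimates in $[-2,2]$ of its barriers and of $h\1_{B^c}$, and an unbiased estimate of $O$ with variance at most $(\eps L)^2$.
\end{itemize}
Its \emph{error} is $\|V-O-\eps Lv\|$. For each $i\le m$ we build a representation of level $L_i$ with error at most $\sum_{j\le i}11\eps/L_j$. This sum is at most $22\eps/L_m\le\eps$. Let $\tau_i$ be the cost of the $i$-th sampler. Below, $\kappa$ is a large absolute constant.

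\step{Step 1: the first representation.} Equation \eqref{dynkin} describes a game, with $h=g\1_B$ and with $P=0$, $l=-1$, $u=1$ on $B$. The function $U=0$ is a $1$-control, and its residual game is the game itself. We compress it with $\eta=L_0^{-2}$. Visits to $B$ are always marked, so $h'=0$ off $B$. It remains to sample from $P'$.

Let $R$ be $P$ or $P^\dagger$. In both cases the kernel $Q$ equals $R$. Suppose that one step of $R$ from $y$ has expected cost $\phi(y)\ge1$, and let $\Phi=\|\sum_tR^t\phi\|$. A coin of probability $b^+(y)$ is produced as follows. Draw $z$ uniformly in $[-2,2]$. If $l(y)>z$, follow a fresh trajectory until it dies, enters $\{u\le z-\eta\}$, or returns to $\{l>z\}$.

For fixed $z$, the intervals between successive visits to $\{l>z\}$ are disjoint. By the Markov property, tossing such a coin at every date of a trajectory therefore has expected cost at most $C\Phi$. The same is true for $b^-$. So marking a whole trajectory has expected cost at most $CJ\Phi$.

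A trajectory of $P^\dagger$ is a trajectory of $P$ killed with probability $\eta^5$ after each mark. Applying the preceding bound twice, we can draw from $P'$ at expected cost $CJ^2N$. We abort the draw, and return the cemetery point, when its cost reaches $2CJ^2N\eta^{-9}$. This has probability at most $\eta^9/2$. By Lemmas \ref{compress} and \ref{perturb}, the resulting game has lifetime at most $2\eta^{-8}\le L_0^{17}$, and its value is within $10\eta=10\eps/L_0$ of $V$. We take $O=0$ and obtain
\begin{equation}\label{t0}
\tau_0\le NL_0^\kappa .
\end{equation}

\step{Step 2: from level $L=L_i\ge L_*$ to level $\sqrt L$.} Put $e_i=\eps L^{1/4}$. Then $2e\le e_i<1$, so $\hat V_{e_i}$ has already been constructed. The deterministic function
\[
w:=\big[(E\hat V_{e_i}-O)/(\eps L)\big]
\]
satisfies $\|w-v\|\le\delta:=2L^{-3/4}$. Although $w$ is only a rough approximation of $v$, it can itself be estimated within any $\zeta$, by averaging $\lceil2\zeta^{-2}\rceil$ calls to $\hat V_{e_i}$ and to the sampler.

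The function $0$ is an $L^{17}$-control. While the radius $r$ of the current control exceeds $L^{-1/2}$, we apply Lemma \ref{improve} with $\eta=(\delta/r)^{1/5}\le1/100$. This replaces $r/\delta$ by $13(r/\delta)^{4/5}$. Since
\[
13^5L^{18(4/5)^{20}}\le13^5L^{0.21}\le L^{1/4}/2\qquad\text{for }L\ge L_*,
\]
at most twenty applications produce an $L^{-1/2}$-control $U$. We compress its residual game, with $r=L^{-1/2}$ and $\eta=1/L$.

Count a call to the sampler or to $\hat V_{e_i}$ as one unit. Then $w$ and the data of the level $L$ game, with $h$ replaced by $h\1_{B^c}$, have bounded degree in the sense of the Appendix. The function $U$ and the compressed game arise from them by a bounded number of the operations of Lemma \ref{closure}. Indeed,
\begin{gather*}
U'=\sum_t\big((1-p)P\big)^t\big(pw+(1-p)h\big),\qquad
h'=h+P^\dagger\sum_t\big((1-p^\dagger)P^\dagger\big)^t(1-p^\dagger)h,
\end{gather*}
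and $b^+(x)=\frac14E^Q_x(l(x)-M)^+$, where
\begin{equation}\label{M}
M:=\max\Big(-2,\ \max_{j\ge1,\ x_j\in S}\ \min\big(l(x_j),\ \eta+\min_{1\le t<j}u(x_t)\big)\Big).
\end{equation}
All the parameters $r^{\pm1}$ and $J$ are at most $L^{17}$. Rewards on $B$ are never needed, since $\sigma=p=p^\dagger=1$ there. So $U$, the compressed kernel, the compressed barriers and the compressed reward off $B$ all have degree bounded by an absolute constant.

We run the corresponding algorithms with accuracy $\eta^9/4$, truncate the outputs to their ranges, and sort the two estimates of the barriers. We \emph{define} the new game by the law of the resulting draw and the means of the resulting estimates. On $B$ we keep the compressed reward and the zero kernel. Thus the new sampler is exact by definition. By Lemmas \ref{compress} and \ref{perturb}, the new lifetime is at most $2L^8\le(\sqrt L)^{17}$, and the new value is within $10/L$ of $\sqrt L(v-U)$.

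Let $\hat U$ estimate $U$ within $L^{-2}$, and set $O'=O+\eps L\,E\hat U$. We sample $O'$ by adding $\eps L\hat U$ to the average of $\lceil2L\rceil$ samples of $O$. The variance is at most $\eps^2L$, as required. The error has increased by at most $10\eps/\sqrt L+\eps/L\le11\eps/\sqrt L$. Moreover,
\begin{equation}\label{ti}
\tau_{i+1}\le L_i^\kappa\big(\tau_i+T(e_i)\big).
\end{equation}

\step{Step 3: the last level.} Let $L=L_m<L_*$ and let $\hat g$ estimate $g$ within $\eps$. On $B$, the function $w=[(E\hat g-O)/(\eps L)]$ is within $2/L$ of $v$. In the last game, put $v_0=0$ and
\[
v_{t+1}=w\ \text{ on }B,\qquad v_{t+1}=[h+Pv_t]_l^u\ \text{ off }B .
\]
By induction $|v_t-v|\le2/L+P^t1$. This is at most $3/L$ for $t=L_*^{18}$.

Both $t$ and $L$ are bounded by absolute constants. By Lemma \ref{closure}, a bounded number of calls to the sampler and to $\hat g$ therefore estimate $v_t$ within $1/L$ and $O$ within $\eps$. We return $\hat V_e=\hat O+\eps L\hat v_t$. Its error is at most $6\eps\le e$, and
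\[
T(e)\le C_0(\tau_m+\Gamma\eps^{-\alpha}).
\]
Neither $C_0$ nor $\kappa$ depends on $\alpha$.

\step{Step 4: the cost.} Since $\prod_{j\ge i}L_j\le L_i^2$, the bounds \eqref{t0} and \eqref{ti} give
\[
\tau_m\le NL_0^{3\kappa}+\sum_{i<m}L_i^{2\kappa}\,T(\eps L_i^{1/4}).
\]
Let $\alpha\ge8\kappa+4$ and $\Gamma'=2C_030^\alpha(\Gamma+N)$. Assume inductively that $T(e_i)\le\Gamma'e_i^{-\alpha}$. Then
\[
T(e)\le C_030^\alpha e^{-\alpha}\Big(N+\Gamma+2\Gamma'L_*^{2\kappa-\alpha/4}\Big).
\]
As $L_*^{1/4}>30$, we can fix $\alpha$ so large that $2C_030^\alpha L_*^{2\kappa-\alpha/4}\le1/2$. Then $T(e)\le\Gamma'e^{-\alpha}$, which closes the induction.
\end{proof}

From now on $\alpha$ is the exponent of Theorem \ref{transfer}.

\section{The cost of optimal stopping with $f$-expectations}\label{stopping}

\subsection{Formulation of the problem}

Let $W$ be a $d$-dimensional Brownian motion on $[0,1]$ with its completed filtration. Let $t_j=j/N$. The Markov process $X_t:=(W_{t\wedge t_1},\dots,W_{t\wedge t_N})$ records the present position and the positions at all past dates. Fix $K\ge1$.

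\begin{definition}\label{data}
The \emph{data} are Borel functions $g(x)$, $f(t,x,y,z)$, and $l(t_j,x)\le u(t_j,x)$ for $0\le j<N$, such that
\begin{gather*}
|g|\le1,\qquad-\infty\le l\le1,\qquad-1\le u\le\infty,\qquad|f(t,x,0,0)|\le1,\\
|f(t,x,y,z)-f(t,x,y',z')|\le K(|y-y'|+|z-z'|).
\end{gather*}
The \emph{solution} is the square-integrable adapted pair $(Y,Z)$ with $Y_1=g(X_1)$ such that, for $j<N$,
\begin{equation}\label{rbsde}
\begin{aligned}
Y_t&=Y_{t_{j+1}}+\int_t^{t_{j+1}}f(s,X_s,Y_s,Z_s)\,ds-\int_t^{t_{j+1}}Z_s\,dW_s,\qquad t_j<t\le t_{j+1},\\
Y_{t_j}&=[Y_{t_j+}]_{l(t_j,X_{t_j})}^{u(t_j,X_{t_j})}.
\end{aligned}
\end{equation}
\end{definition}

Existence and uniqueness follow from \cite{PP}, applied on each interval. The comparison theorem (cf.\ \cite{EPQ}) bounds $|Y_t|$ by the solution of $y'=-1-Ky$, $y(1)=1$. In particular $|Y|\le2e^K$.

\begin{remark}
Let $u=\infty$. Define an obstacle by $\xi_{t_j}=\max(l(t_j,X_{t_j}),-2e^K)$ for $j<N$, by $\xi_1=g(X_1)$, and by $\xi_t=-2e^K$ at all other times. It is right upper-semicontinuous and in general not right-continuous. Equation \eqref{rbsde} is the reflected BSDE of \cite{GIOOQ} for this obstacle, the only reflection term being the sum of the right jumps $Y_{t_j}-Y_{t_j+}$. The number $Y_0$ is the value \eqref{value}, and by backward induction $\tau$ may be restricted to the dates $t_j$.
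\end{remark}

Let $\Cost_2(N,d,\eps)$ be the least cost of an algorithm which estimates $Y_0$ within $\eps$ for all data. The algorithm may evaluate the data at any points, chosen adaptively and at random. Define $\Cost_1$ in the same way for one barrier ($u=\infty$), and $\Cost_0$ for no barrier ($u=\infty$, $l=-\infty$).

\subsection{The upper bound}\label{upper}

Let $(Y^0,Z^0)=(0,0)$. For $k\ge1$, let $(Y^k,Z^k)$ solve \eqref{rbsde} with the driver replaced by the process $f(t,X_t,Y_t^{k-1},Z_t^{k-1})$. The next lemma uses the weighted a priori estimate of \cite[Section 3]{GIOOQ}, with a weight that grows with $k$.

\begin{lemma}\label{picard}
For $k\ge2$ we have $|Y_0^k-Y_0|^2\le CN(4eK^2/k)^k$. If $u=\infty$, the factor $N$ can be omitted.
\end{lemma}

\begin{proof}
For $\beta\ge2$ put $I_i=E\int_0^1e^{\beta t}(|Y^i_t-Y_t|^2+|Z^i_t-Z_t|^2)\,dt$. We apply It\^o's formula to $e^{\beta t}|Y^i_t-Y_t|^2$ on each interval. We then use $|Y^i_{t_j}-Y_{t_j}|\le|Y^i_{t_j+}-Y_{t_j+}|$ and $2xy\le\frac\beta2x^2+\frac2\beta y^2$. This gives
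\[
|Y_0^i-Y_0|^2+I_i\le\frac{4K^2}\beta I_{i-1}.
\]
With $\beta=k$ we get $|Y_0^k-Y_0|^2\le(4eK^2/k)^kE\int_0^1(Y_t^2+|Z_t|^2)\,dt$.

It\^o's formula for the bounded process $(2e^K-Y)^2$ shows that $E\int|Z_t|^2dt\le C$ on each of the $N$ intervals. If $u=\infty$, then $(2e^K-Y_{t_j})^2\le(2e^K-Y_{t_j+})^2$, and the same computation applies on $[0,1]$ at once.
\end{proof}

\begin{proposition}\label{up}
For $k\ge1$ and $\eps\le1$, the number $Y_0^k$ can be estimated within $\eps$ at cost at most $(CNd)^{Ck}\eps^{-\alpha}$.
\end{proposition}

\begin{proof}
We count handling a state, or drawing a transition of $X$, as one unit. This changes the final cost by a factor $CNd$.

For $t\in[t_j,t_{j+1})$ write $t^+=t_{j+1}$. Put $y_0=0$, $z_0=0$ and $F_k=f(\cdot,\cdot,y_k,z_k)$. At times $t$ outside the grid, define
\begin{align}
y_k(t,x)&=E_{t,x}\Big[y_k(t^+,X_{t^+})+\int_t^{t^+}F_{k-1}(s,X_s)\,ds\Big],\label{yk}\\
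z_k(t,x)&=E_{t,x}\Big[y_k(t^+,X_{t^+})\frac{W_{t^+}-W_t}{t^+-t}+\int_t^{t^+}F_{k-1}(s,X_s)\frac{W_s-W_t}{s-t}\,ds\Big].\label{zk}
\end{align}
At $t=t_j<1$, let $y_k$ be the right-hand side of \eqref{yk} projected on $[l,u]$, and let $y_k(1,\cdot)=g$. Then $Y^k_t=y_k(t,X_t)$ and $Z^k_t=z_k(t,X_t)$. To see the second identity, let $\varphi$ be bounded and $t_j\le t<s\le t_{j+1}$. Differentiating the heat kernel shows that the martingale $E[\varphi(X_s)|\mathcal F_t]$ has integrand $E[\varphi(X_s)(W_s-W_t)|\mathcal F_t]/(s-t)$. It remains to integrate in $s$, which the bounds below justify.

Set $G_k(t,x)=\sqrt{t^+-t}\,F_k(t,x)$. The function $G_0$ is of type $(1,C)$. Suppose that $G_{k-1}$ is of type $(A,\Gamma)$, with $A\ge1$.

We first write the grid values of $y_k$ in the form \eqref{dynkin}. Let $\lambda=1+1/N$. From $(j,x)$ with $j<N$, the chain moves as follows.
\begin{itemize}
\item With probability $N/(N+1)$ it goes to $(j+1,X_{t_{j+1}})$.
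\item With probability $1/(N+1)$ it goes to a terminal state $(s,X_s)$, where $s$ has density $\frac12\sqrt N(t_{j+1}-s)^{-1/2}$ on $(t_j,t_{j+1})$. The payoff there is $2\lambda^j(N+1)N^{-1/2}G_{k-1}(s,X_s)$.
\end{itemize}
The states $(N,x)$ are also terminal, with payoff $\lambda^Ng(x)$. The barriers at $(j,x)$ are $\lambda^jl$ and $\lambda^ju$. By \eqref{yk}, the value at $(j,x)$ is $\lambda^jy_k(t_j,x)$.

After division by $C\sqrt NA$, the payoffs and the value lie in $[-1,1]$. We may then truncate the barriers to $[-1,1]$ without changing the value. By Theorem \ref{transfer}, the restriction of $y_k$ to the grid is of type $(C\sqrt NA,C(\Gamma+N))$.

In \eqref{yk} and \eqref{zk}, draw $s$ with the arcsine density $\pi^{-1}((s-t)(t^+-s))^{-1/2}$. The two integral terms become
\[
\pi E\big[\sqrt{s-t}\;G_{k-1}(s,X_s)\big]\qquad\text{and}\qquad\pi E\Big[\frac{W_s-W_t}{\sqrt{s-t}}\,G_{k-1}(s,X_s)\Big].
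\]
By Lemma \ref{mlmc}, the function $y_k$ and each coordinate of $\sqrt{t^+-t}\,z_k$ are of type $(C\sqrt NA,C(\Gamma+N))$. The function $G_k$ is $K$-Lipschitz in each of these $d+1$ quantities. So it is of type $(Cd\sqrt NA,Cd(\Gamma+N))$. By induction, $y_k$ is of type $((CNd)^k,(CNd)^k)$, and the result follows.
\end{proof}

\subsection{The lower bound}

In this subsection $d=1$, there is no barrier, and $\Ec$ is the $f$-expectation for $f(z)=|z|$. It is time-consistent, and $\Ec(c+\delta\xi)=c+\delta\Ec(\xi)$ for real $c$ and $\delta\ge0$.

Let $\Delta\le1/4$. For $\xi=E\xi+\int_0^\Delta Z^\xi_t\,dW_t$ in $L^2(\mathcal F_\Delta)$, put
\[
\Psi(\xi):=\Delta^{-1/2}E\int_0^\Delta|Z_t^\xi|\,dt .
\]
This is a seminorm, and $\Psi(\xi)\le\|\xi\|_2$.

\begin{lemma}[Expansion in small time]\label{short}
We have $|\Ec(\xi)-E\xi-\sqrt\Delta\,\Psi(\xi)|\le2\Delta\|\xi\|_2$.
\end{lemma}

\begin{proof}
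Let $(Y,Z)$ solve the BSDE and put $I=\int_0^\Delta|Z_t|\,dt$. Then $Z=Z^{\xi+I}$. Hence $\|I\|_2\le\sqrt\Delta\|\xi+I\|_2$, and so $\|I\|_2\le2\sqrt\Delta\|\xi\|_2$. Finally, $\Ec(\xi)=E\xi+\sqrt\Delta\,\Psi(\xi+I)$ and $|\Psi(\xi+I)-\Psi(\xi)|\le\|I\|_2$.
\end{proof}

Let $s_i\in\{\pm1\}$ be the sign of $W_{t_i}-W_{t_{i-1}}$. By Lemma \ref{short}, the operator $\Ec$ detects the average size of the coefficients of a payoff close to $\sum_i\theta_is_i$. A few noisy values of the payoff reveal almost nothing about this average. We repeat this construction on $k$ successive time intervals.

\begin{proposition}\label{low}
There is an absolute constant $C_1$ such that the following holds for all integers $k\ge2$ and $N\ge k^{C_1}$, and all $\eps\le k^{-C_1k}$. An algorithm which estimates $\Ec(\Xi(s_1,\dots,s_N))$ within $\eps$ for every $\Xi:\{\pm1\}^N\to\{\pm1\}$ makes, in the worst case, at least $N^{k/10}$ evaluations of $\Xi$.
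\end{proposition}

\begin{proof}
Set
\[
m=2k,\qquad\gamma=\frac1{120m^3},\qquad n=\Big\lfloor\frac{\gamma^4N}{36}\Big\rfloor,\qquad\Delta=\frac nN,\qquad q=\lfloor n^{1/4}\rfloor .
\]
Then $kn\le N$. If $C_1$ is large enough, we also have
\begin{equation}\label{param}
n^{1/4}\ge200\gamma^{-3},\qquad q\ge N^{1/10},\qquad\frac{\gamma^2}9\le\sqrt\Delta\le\frac{\gamma^2}6,\qquad\eps\le\frac12\Big(\frac{\gamma^3}9\Big)^k .
\end{equation}
We use the first $kn$ signs, grouped in $k$ blocks of $n$ signs.

\step{Step 1: one block.} Let $\beta$ be binomial with parameters $(2m,1/2)$. Let $\nu_+$ and $\nu_-$ be the two laws of $\beta/m-1$ conditioned on the parity of $\beta$. Then
\[
\int\psi\,d(\nu_+-\nu_-)=\pm2\cdot4^{-m}\sum_i(-1)^i\binom{2m}i\psi(i/m-1).
\]
This finite difference of order $2m$ vanishes for polynomials of degree less than $2m$. For $\psi(t)=|t|$ its modulus is $m^{-1}4^{1-m}\binom{2m-2}{m-1}\ge1/(2m^2)$. We label the laws so that $\nu_+$ has the larger absolute moment.

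For $\theta\in[-1,1]^n$ and $s\in\{\pm1\}^n$, put
\[
\phi_\theta(s)=\frac12\sin\Big(\frac{\theta\cdot s}{4m\sqrt n}\Big).
\]
We regard functions of $s=(s_1,\dots,s_n)$ as elements of $L^2(\mathcal F_\Delta)$. The integrand of $s_i$ is nonnegative and is carried by $(t_{i-1},t_i)$. Its expected integral is $E|W_{t_i}-W_{t_{i-1}}|$. Hence
\[
\Psi(\theta\cdot s/\sqrt n)=\sqrt{2/\pi}\;\frac1n\sum_i|\theta_i| .
\]
Since $E(\theta\cdot s/\sqrt n)^6\le15$, the variable $\phi_\theta$ is within $1/(192m^3)$ of $\theta\cdot s/(8m\sqrt n)$ in $L^2$. Therefore
\begin{equation}\label{gap}
\int\Psi(\phi_\theta)\,d\nu_+^{\otimes n}-\int\Psi(\phi_\theta)\,d\nu_-^{\otimes n}\ge\frac{\sqrt{2/\pi}}{16m^3}-\frac1{96m^3}\ge4\gamma .
\end{equation}

\step{Step 2: the random payoffs.} For $b=\pm1$ we define laws $\mu_j^b$ on $\{\pm1\}$-valued functions $\Xi$ of $j$ blocks. Under $\mu_0^b$, the function $\Xi$ is the constant $b$. Under $\mu_{j+1}^b$ it is drawn in three stages:
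\begin{enumerate}
\item draw $\theta$ with law $\nu_b^{\otimes n}$;
\item given $\theta$, draw independent signs $b(s)$, $s\in\{\pm1\}^n$, with means $\phi_\theta(s)$;
\item given these, draw the functions $\Xi(s,\cdot)$ independently, with laws $\mu_j^{b(s)}$.
\end{enumerate}
We write $\mathbf E^b$ for expectation over these draws, and keep $E$ for the Brownian expectation.

We claim that for $j\le k$ there are constants $c_j$ and $\delta_j\ge(\gamma^3/9)^j$ such that, under $\mu_j^b$,
\begin{equation}\label{signal}
\Ec(\Xi)=c_j+\delta_jH,\qquad\mathbf E^bH=b,\qquad\mathbf E^bH^2\le\gamma^{-2}.
\end{equation}
This is clear for $j=0$. Assume it for $j$, and let $H(s)$ be the variable attached to $\Xi(s,\cdot)$. By time consistency and independence of the increments, $\Ec(\Xi)=c_j+\delta_j\Ec(H(s))$ under $\mu_{j+1}^b$.

Write $H(s)=\phi_\theta(s)+\zeta(s)$. Given $\theta$, the $2^n$ numbers $\zeta(s)$ are independent and centered, with variances at most $\gamma^{-2}$. Thus
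\[
\mathbf E^b\big\|E[\zeta\,|\,s_1,\dots,s_i]\big\|_2^2\le2^{i-n}\gamma^{-2},\qquad0\le i\le n .
\]
By the Cauchy--Schwarz inequality on each time step, $\Psi(\zeta)\le n^{-1/2}\sum_{i=1}^n\|E[\zeta|s_1,\dots,s_i]\|_2$. Lemma \ref{short} now gives
\[
\Delta^{-1/2}\Ec(H(s))=\Psi(\phi_\theta)+R,\qquad
(\mathbf E^bR^2)^{1/2}\le\gamma^{-1}\Big(\frac{2^{-n/2}}{\sqrt\Delta}+\frac4{\sqrt n}+2\sqrt\Delta\Big)\le\gamma,
\]
where the last inequality follows from \eqref{param}.

Write the two means of $\Psi(\phi_\theta)+R$ as $\bar M\pm\gamma'$. By \eqref{gap}, $\gamma'\ge\gamma$. Since $0\le\Psi(\phi_\theta)\le1/2$, the root mean square of $\Psi(\phi_\theta)+R-\bar M$ is at most $1/2+2\gamma\le1$. So \eqref{signal} holds for $j+1$, with the new variable $(\Psi(\phi_\theta)+R-\bar M)/\gamma'$ and with $\delta_{j+1}=\delta_j\sqrt\Delta\,\gamma'$.

\step{Step 3: few signs carry little information.} Prescribe the signs $b(s)$ at no more than $q$ points $s$. We claim that the probabilities of this event for $b=1$ and $b=-1$ differ by a factor at most $e^\tau$, where $\tau=32n^{1-k}$.

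Given $\theta$, the probability is a product of at most $q$ factors $\frac12(1\pm\phi_\theta(s))$. Fix all the coordinates of $\theta$ but one, and regard the product as an entire function $\lambda(t)$ of the remaining coordinate. Put $\rho=n^{1/4}$. For complex $|t|\le\rho$, the argument of each sine is within $1/q$ of its value at $t=0$. So each factor changes by a relative amount at most $2/q$, and $|\lambda(t)|\le e^2\lambda(0)$.

By Cauchy's inequalities, the $i$-th Taylor coefficient of $\lambda$ has modulus at most $e^2\lambda(0)\rho^{-i}$. Since $\rho\ge20$, we deduce that $\lambda\ge\lambda(0)/2$ on $[-1,1]$. We also deduce that $\lambda$ is within $8\lambda(0)\rho^{-2m}$ of a polynomial of degree less than $2m$ there. Hence $\int\lambda\,d\nu_+$ and $\int\lambda\,d\nu_-$ differ by a factor at most $1+32\rho^{-2m}=1+32n^{-k}$. Changing the laws of the $n$ coordinates one at a time proves the claim.

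\step{Step 4: composition.} We show by induction on $j$ that an event prescribing $\Xi$ at $\ell<q^j$ points has probabilities under $\mu_j^{+}$ and $\mu_j^-$ which differ by a factor at most $e^{j\ell\tau}$. There is nothing to prove when $\ell=0$, and this includes the case $j=0$.

Consider $1\le\ell<q^{j+1}$ points, of which $\ell_s$ have first block $s$. Call $s$ \emph{heavy} if $\ell_s\ge q^j$. There are fewer than $q$ heavy values. Given the signs $b(s)$, the probability of the event is a product $\prod_s\pi_s(b(s))$. If $s$ is not heavy, then $\pi_s(1)$ and $\pi_s(-1)$ differ by a factor at most $e^{j\ell_s\tau}$.

Replace each of these non-heavy terms by the smaller of its two values. This decreases the product by a factor at most $e^{j\ell\tau}$. The new product depends only on the heavy signs. By Step 3, its expectations for $b=\pm1$ differ by a factor at most $e^\tau$. Since $j\ell\tau+\tau\le(j+1)\ell\tau$, the induction is complete.

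\step{Step 5: conclusion.} Suppose that an algorithm always makes fewer than $q^k$ evaluations. We may assume that its output $\hat Y$ lies in $[-1,1]$. Fix its internal draws. Each possible sequence of answers is then an event of the kind treated in Step 4. By \eqref{param},
\[
kq^k\tau\le32k\,n^{-k/4}\le\tfrac14(\gamma^3/9)^k .
\]
Hence $|\mathbf E^+\hat Y-\mathbf E^-\hat Y|\le\exp(kq^k\tau)-1\le\delta_k/2$. This remains true after averaging over the internal draws. By \eqref{signal}, the two means of $\Ec(\Xi)$ differ by $2\delta_k$. So for some $\Xi$ the error of the algorithm is at least $3\delta_k/4>\eps$. Since $q^k\ge N^{k/10}$, the proposition follows.
\end{proof}

\subsection{Characterization of the cost}

The two bounds match, and together they give our main result.

\begin{theorem}[Complexity of reflected BSDEs]\label{main}
There are $c,C,\eps_0>0$, depending only on $K$, such that for all $N,d\ge1$ and $\eps\le\eps_0$,
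\[
\eps^{-c}N^{ck_\eps}\le\Cost_0(N,d,\eps)\le\Cost_1(N,d,\eps)\le\eps^{-C}(Nd)^{Ck_\eps},\qquad k_\eps=\frac{\log(1/\eps)}{\log\log(1/\eps)} .
\]
The same bounds hold for $\Cost_2$ when $N\le1/\eps$. For arbitrary $N$, the upper bound holds for $\Cost_2$ with $\eps/N$ in place of $\eps$.
\end{theorem}

\begin{proof}
By Lemma \ref{picard}, taking $k=\lceil Ck_\eps\rceil$ gives $|Y_0^k-Y_0|\le\eps/2$ for one barrier. For two barriers, $k=\lceil Ck_{\eps/N}\rceil$ suffices. The upper bounds follow from Proposition \ref{up}.

If $N\ge(\log(1/\eps))^{C_1}$, we apply Proposition \ref{low} with $k=\lfloor k_\eps/C_1\rfloor$, using the first coordinate of $W$. This gives $\Cost_0\ge N^{ck_\eps}$. It proves the lower bound in this range, since then $N^{k_\eps}\ge1/\eps$.

For smaller $N$ we have $N^{k_\eps}\le\eps^{-C_1}$, and we take $f=0$. It is classical that every randomized algorithm which integrates all Borel functions bounded by $1$ within $\eps$, with respect to an atomless law, needs at least $c\eps^{-2}$ evaluations (cf.\ \cite{Ba}, \cite{No}). This gives the lower bound in the remaining range.
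\end{proof}

\section{Additional results}\label{additional}

\subsection{Lipschitz functionals and continuous reflection}

Regularity of the data does not remove the superpolynomial cost. Let $d=1$. Consider Borel functionals $g(\omega)$, $\xi(t,\omega)$ and $f(t,\omega,y,z)$ of a continuous path, the last two being non-anticipative. We assume that:
\begin{itemize}
\item all three are $1$-Lipschitz in $\omega$ for the supremum norm, and $f$ is $K$-Lipschitz in $(y,z)$;
\item $|g|$, $|\xi|$ and $|f(\cdot,\cdot,0,0)|$ are at most $1$, and $\xi(1,\cdot)\le g$;
\item $|\xi(t,\omega)-\xi(s,\omega)|\le\sqrt{t-s}+\max_{s\le r\le t}|\omega_r-\omega_s|$ for $s\le t$.
\end{itemize}
Let $Y_0$ be the initial value of the BSDE with terminal condition $g$, reflected at all times on $\xi$ as in \cite{EKPPQ}. Let $\Cost(\eps)$ be the least cost of estimating $Y_0$ within $\eps$ over this class, the data being evaluated on polygonal paths.

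\begin{theorem}
As $\eps\to0$,
\[
\log\Cost(\eps)\asymp\frac{\log^2(1/\eps)}{\log\log(1/\eps)} .
\]
The lower bound already holds for $f(z)=|z|$ and the inactive obstacle $\xi=-1$.
\end{theorem}

\begin{proof}
By the characterization theorem of \cite[Section 4]{GIOOQ}, $Y_0$ is given by \eqref{value}, with $\xi_1$ replaced by $g$. For $t_j\le t<t_{j+1}$, and for $t=t_N$ with $j=N$, replace the path by the polygon through $W_{t_0},\dots,W_{t_j}$, held constant after $t_j$. Allow stopping only on the grid. This produces data as in Definition \ref{data}, with driver $\bar f$, rewards $\bar\xi$ and value $\bar Y_0$.

Let $\varpi$ be the sum of $N^{-1/2}$ and twice the largest oscillation of $W$ on a grid interval. A fourth moment bound gives $\|\varpi\|_2\le CN^{-1/4}$. We have $|f-\bar f|\le\varpi$, and $|\xi-\bar\xi|\le\varpi$ on the grid. If $\bar\tau$ is the first grid time at or after a stopping time $\tau$, then $\bar\xi_{\bar\tau}\ge\xi_\tau-\varpi$.

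Apply the comparison theorem and the $L^2$ stability estimate for BSDEs (cf.\ \cite[Section 2]{EPQ}) to the drivers $f\1_{t\le\tau}$ and $\bar f\1_{t\le\bar\tau}$. Along the solution of the first equation they differ by at most $\varpi+(1+K)\1_{(\tau,\bar\tau]}$. We get $|Y_0-\bar Y_0|\le CN^{-1/4}$. Theorem \ref{main}, with $N=\lceil(2C/\eps)^4\rceil$, gives the upper bound.

For the lower bound, take $N=\lfloor\eps^{-1/6}\rfloor$ and $\Xi$ as in Proposition \ref{low}. Put
\[
g(\omega)=\tfrac12\,\Xi(s(\omega))\,\min\Big(\sqrt\eps,\ \min_i|\omega_{t_i}-\omega_{t_{i-1}}|\Big),
\]
where $s(\omega)$ is the vector of signs of the increments. This functional vanishes wherever a sign changes, so it is $1$-Lipschitz. One evaluation of $g$ requires one evaluation of $\Xi$. Moreover,
\[
\|2g/\sqrt\eps-\Xi\|_2^2\le N^{3/2}\sqrt\eps\le\eps^{1/4}.
\]
The operator $\Ec$ is positively homogeneous and Lipschitz on $L^2$. So an estimate of $\Ec(g)$ within $\eps$ gives an estimate of $\Ec(\Xi)$ within $C\eps^{1/8}$. Proposition \ref{low}, with $k=\lfloor ck_\eps\rfloor$, concludes the proof.
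\end{proof}

\subsection{Drivers which do not depend on $z$}

\begin{proposition}
For the data of Definition \ref{data}, with two barriers and with $f$ independent of $z$, the number $Y_0$ can be estimated within $\eps\le\eps_0$ at cost at most $CN^2d\,\eps^{-\alpha-1}$.
\end{proposition}

\begin{proof}
The projection on $[l,u]$ is $1$-Lipschitz, so \eqref{yk} gives
\[
\|(y_{k+1}-y_k)(t,\cdot)\|\le K\int_t^1\|(y_k-y_{k-1})(s,\cdot)\|\,ds .
\]
Hence $\|y_{k+1}-y_k\|\le2K^k/k!$. The functions $F_k$ are therefore bounded by a constant $A$, and $k=\lceil Ck_\eps\rceil$ iterations suffice.

In the game used for Proposition \ref{up}, draw $s$ uniformly and use the payoff $\lambda^{j+1}F_{k-1}$. Suppose that $F_{k-1}$ is of type $(A,\Gamma)$. By Theorem \ref{transfer} and Lemma \ref{mlmc}, $F_k$ is of type $(CA,C(\Gamma+N))$. Since $\|F_k\|\le A$, it is also of type $(A,C(\Gamma+N))$, with a larger $C$. Including the factor $CNd$ for handling states, the cost is at most $C^kN^2d\,\eps^{-\alpha}$. It remains to note that $C^k=\eps^{-o(1)}$.
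\end{proof}

\section{Further developments}\label{further}

Theorem \ref{main} identifies the logarithm of the cost only up to constant factors. We do not know the best constants, nor the smallest exponent $\alpha$ in Theorem \ref{transfer}. For two barriers, our bounds do not match when $N$ exceeds every power of $1/\eps$. We have also not treated drivers which depend on the jump component allowed in \cite{GIOOQ}.

\appendix
\section{Appendix}

\begin{lemma}[Perturbation of a game]\label{perturb}
Let $(P,h,l,u)$ be a game with lifetime at most $n$, and let $\zeta\le1/(2n)$. Suppose that $\hat h$, $\hat l$, $\hat u$ are uniformly within $\zeta$ of $h$, $l$, $u$, and that $-1\le\hat l\le\hat u\le1$. Let $\hat P$ be a sub-Markov kernel which vanishes on $B$ and satisfies $\|(\hat P-P)\varphi\|\le\zeta\|\varphi\|$ for all bounded $\varphi$. Then $\hat P$ has lifetime at most $2n$, and the values of the two games differ by at most $2n\zeta$.
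\end{lemma}

\begin{proof}
The function $G=\sum_tP^t1$ satisfies $G=1+PG\ge\frac12+\hat PG$. Hence $\sum_t\hat P^t1\le2G$. For the values, iterate the inequality $|\hat v-v|\le2\zeta+P|\hat v-v|$.
\end{proof}

Fix $L\ge2$ and some subroutines, each counted at unit cost. A function $\varphi$ has \emph{degree} $k$ if $\|\varphi\|\le L^k$ and if, for each $\zeta\in(0,1]$, it can be estimated within $\zeta$ at cost at most $(L/\zeta)^k$. A sub-Markov kernel has \emph{degree} $k$ if its lifetime is at most $L^k$ and if, for each $\zeta\in(0,1]$, one step of its chain can be drawn with total variation error at most $\zeta$ at cost at most $(L/\zeta)^k$.

\begin{lemma}[Plain Monte Carlo]\label{closure}
For each $k$ there is $k'$, independent of $L$, with the following property. Suppose that the kernel $R$ and the functions $\varphi,\varphi_1,\dots,\varphi_4$, $0\le p\le1$ and $-1\le l\le u\le1$ have degree $k$. Then the following objects have degree $k'$:
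\begin{enumerate}
\item[(i)] $\Phi(\varphi_1,\dots,\varphi_4)$, where $\Phi$ is $L^k$-Lipschitz, $|\Phi(0)|\le L^k$, and $\Phi$ is computable at cost $L^k$;
\item[(ii)] $R\varphi$, $\sum_tR^t\varphi$, and $x\mapsto E^R_x(l(x)-M)^+$, with $M$ as in \eqref{M};
\item[(iii)] the kernel $(1-p)R$, and the kernel which moves the $R$-chain to its first $p$-marked date $t\ge1$.
\end{enumerate}
\end{lemma}

Products, and powers of $[0,1]$-valued functions with exponent polynomial in $L$, fall under (i) after the arguments are truncated to their ranges and $k$ is increased.

\begin{proof}
Put $n=L^k$. For (i), estimate each argument within $\zeta/(4n)$.

For (ii), let $t=\lceil100n^3/\zeta\rceil$ and $\zeta'=\zeta/(100nt^2)$. We have $\|R^t1\|\le n/t$ and $\|\sum_{s\ge t}R^s\varphi\|\le n^3/t$. So cutting the trajectory at time $t$ changes each quantity by at most $\zeta/10$. Simulate $t$ steps with accuracy $\zeta'$. Estimate the functions along the trajectory within $\zeta'$, truncating the estimates to their ranges.

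The simulated and true trajectories can be coupled so that they agree with probability at least $1-t\zeta'$. Each path functional is bounded by $3nt$, and it is $1$-Lipschitz in each of at most $2t+2$ function values. So one sample has bias at most $\zeta/2$. Averaging $\lceil(6nt/\zeta)^2\rceil$ samples gives an estimate within $\zeta$, at a cost polynomial in $L/\zeta$.

For (iii), both lifetimes are at most $n$. A coin tossed with a truncated estimate of $p(x)$ has success probability within $\zeta'$ of $p(x)$. The same truncation and coupling then apply.
\end{proof}

The last lemma is the standard multilevel estimate of \cite{He} and \cite{Gi}, in the form that we need.

\begin{lemma}[Multilevel Monte Carlo]\label{mlmc}
Let $\varphi$ be of type $(A,\Gamma)$. Suppose that, given $x$, one can draw at bounded cost a pair $(\chi,x')$ with $E\chi^2\le1$. Then $x\mapsto E[\chi\varphi(x')]$ is of type $(A,C\Gamma)$.
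\end{lemma}

\begin{proof}
We may take $A=1$. Let $I$ be the least integer with $2^{-I}\le e/2$. Let $\hat\varphi_i$ estimate $\varphi$ within $2^{-i}$, with $\hat\varphi_0=0$. For $1\le i\le I$, average $18\cdot8^{I-i}$ independent copies of $\chi(\hat\varphi_i-\hat\varphi_{i-1})(x')$, and add these averages. The bias is at most $2^{-I}$. The variance is at most $\sum_i9\cdot4^{-i}/(18\cdot8^{I-i})\le4^{-I}$. Since $\alpha\ge4$, the cost is at most $C\Gamma\sum_i8^{I-i}2^{i\alpha}\le C\Gamma e^{-\alpha}$.
\end{proof}

\end{document}
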